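\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{A reverse Fenchel theorem for Gauss maps and Tabachnikov's conjecture on areal energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a reverse Fenchel theorem for the Gauss map of a centrally symmetric, star-shaped curve. Together with Jensen's inequality, it shows that central ellipses uniquely minimize the mean area spanned by two radii at a fixed distance in the area parameter. This was conjectured by Tabachnikov in 2011. The bound holds already for the geometric mean. We extend it to convex curves in every dimension and deduce a sharp affine isoperimetric inequality for closed convex curves in $\R^{2d}$.
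\end{abstract}

\tableofcontents

\section{Introduction}

Many sharp inequalities for nonlocal energies of curves come from comparing pairs of points at one fixed parameter distance $w$. The oldest example is due to L\"uk\H{o}~\cite{Luko}. Among closed unit-speed curves of given length, the circle maximizes the mean of $|\gamma(u+w)-\gamma(u)|^2$ over $u$, for every $w$. Abrams, Cantarella, Fu, Ghomi and Howard~\cite{ACFGH} used this inequality to identify the minimizers of most O'Hara energies.

D\"ohrer and Dohmen~\cite{DD} added a second tool. They freeze $w$, bound the integrand by means of the speed of the Gauss map $u\mapsto(\gamma(u+w)-\gamma(u))/|\gamma(u+w)-\gamma(u)|$, estimate the length of this map by a Fenchel-type theorem, and apply Jensen's inequality. In this way they show that circles minimize a large family of tangent-point energies. Sharp bounds have since been obtained for integral Menger curvature~\cite{DS} and for tangent-point energies of hypersurfaces~\cite{DvdM}.

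We apply the idea of~\cite{DD} to a problem of centro-affine geometry, where areas take the place of distances. Write $[x,y]=\det(x,y)$ for $x,y\in\R^2$. Let $\mathcal A$ be the set of all $\gamma\in W^{1,1}_{\mathrm{loc}}(\R,\R^2)$ with
\[
\gamma(t+\pi)=-\gamma(t),\qquad [\gamma,\gamma']=1\ \text{a.e.},\qquad [\gamma(s),\gamma(t)]>0\ \text{ for }0<t-s<\pi .
\]
These are centrally symmetric, star-shaped curves of area $\pi$, parametrized by twice the swept area. They need not be convex. The \emph{central ellipses} are the curves $A(\cos t,\sin t)$ with $A\in\mathrm{SL}_2(\R)$. For $w\in(0,\pi)$ we put
\[
g_w(u):=[\gamma(u),\gamma(u+w)],\qquad \mean{f}:=\frac1\pi\int_0^\pi f(u)\dd u .
\]
The function $g_w$ is continuous, positive and $\pi$-periodic.

Motivated by~\cite{Luko,ACFGH}, Tabachnikov~\cite{Tab} conjectured that smooth curves in $\mathcal A$ satisfy
\begin{equation}\label{eq:conj}
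\mean{g_w}\ge\sin w\qquad\text{for every }w\in(0,\pi),
\end{equation}
with equality only for central ellipses. He proved that these ellipses are local minimizers. He also proposed to study \emph{areal energies}
\[
\mathcal E_F(\gamma):=\int_0^\pi\mean{F(g_w,w)}\dd w .
\]
Two consequences of \eqref{eq:conj} are known. The limit $w\to0$ is Schwartz's inequality~\cite{Schwartz}, which states that $\mean q\le1$ if $\gamma''+q\gamma=0$. It is a form of the planar Blaschke--Santal\'o inequality; see~\cite{Tab}. The integral of \eqref{eq:conj} over $w$ is a case of the reversed Hardy--Littlewood--Sobolev inequality~\cite{DZ}. To our knowledge, \eqref{eq:conj} itself has remained open. The Fourier proof of L\"uk\H{o}'s inequality does not carry over, because $\mean{g_w}-\sin w\mean{[\gamma,\gamma']}$ is an indefinite quadratic form in $\gamma$.

\subsection{Main Results}

We prove the conjecture in a stronger form, for the geometric mean
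\[
G(w):=\exp\mean{\log g_w}.
\]
Call a Borel function $F:(0,\infty)\times(0,\pi)\to[0,\infty)$ \emph{admissible} if $x\mapsto F(e^x,w)$ is convex and nondecreasing for each $w$. The powers $F(g,w)=g^p$ with $p>0$ are examples. We state the bound and its rigidity separately.

\begin{theorem}[Sharp lower bound]\label{thm:bound}
Let $\gamma\in\mathcal A$. Then
\begin{equation}\label{eq:main}
G(w)\ge\sin w\qquad\text{for every }w\in(0,\pi).
\end{equation}
In particular, \eqref{eq:conj} holds, and $\mathcal E_F(\gamma)\ge\int_0^\pi F(\sin w,w)\dd w$ for every admissible $F$. Central ellipses give equality in all three inequalities.
\end{theorem}

\begin{theorem}[Uniqueness of minimizers]\label{thm:unique}
A curve $\gamma\in\mathcal A$ is a central ellipse if one of the following holds.
\begin{itemize}
\item[(i)] There is equality in \eqref{eq:conj} or in \eqref{eq:main} for a single $w\in(0,\pi)$.
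\item[(ii)] $\mathcal E_F(\gamma)=\int_0^\pi F(\sin w,w)\dd w<\infty$ for an admissible $F$ that is strictly increasing in its first argument.
\end{itemize}
\end{theorem}

Integrating the logarithm of \eqref{eq:main} over $w$ gives the logarithmic Hardy--Littlewood--Sobolev inequality on the circle~\cite{Beckner,CL}. So \eqref{eq:main} refines that inequality to each offset $w$.

Both theorems have a counterpart in every dimension $n\ge2$. Let $\mathcal A_n$ be the set of all $\gamma\in C^\infty(\R,\R^n)$ with
\[
\gamma(t+\pi)=(-1)^{n-1}\gamma(t),\qquad\det(\gamma,\gamma',\dots,\gamma^{(n-1)})=1,
\]
that are \emph{convex} in the projective sense. This means that for every linear form $\lambda\ne0$, the function $\lambda\circ\gamma$ has at most $n-1$ zeros in $[0,\pi)$, counted with multiplicity. The set $\mathcal A_2$ consists of the smooth curves in $\mathcal A$. The role of the ellipse is played by
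\[
\gamma_0(t):=\kappa_n^{1/n}\,(\cos^{n-1}t,\ \cos^{n-2}t\sin t,\ \dots,\ \sin^{n-1}t),\qquad\kappa_n:=\frac1{1!\,2!\cdots(n-1)!}.
\]

\begin{theorem}[Sharp lower bound in all dimensions]\label{thm:higher}
Let $\gamma\in\mathcal A_n$ and $w_1<\dots<w_n<w_1+\pi$. Then
\[
\exp\mean{\log\det\bigl(\gamma(u+w_1),\dots,\gamma(u+w_n)\bigr)}\ \ge\ \kappa_n\prod_{i<j}\sin(w_j-w_i),
\]
with equality if and only if $\gamma=A\gamma_0$ for some $A\in\mathrm{SL}_n(\R)$.
\end{theorem}

As an application we bound the volume of convex hulls from below. A smooth closed curve $c$ in $\R^{2d}$ is called convex if it meets every affine hyperplane at most $2d$ times, counted with multiplicity. Its affine length is
\[
\Lambda(c):=\oint|\det(c',\dots,c^{(2d)})|^{\frac1{d(2d+1)}}\dd t .
\]

\begin{theorem}\label{thm:hull}
Every smooth closed convex curve $c$ in $\R^{2d}$ satisfies
\[
\vol(\conv c)\ \ge\ \frac{(4\pi)^d\,d!\,\kappa_{2d+1}}{(2d)!}\left(\frac{\Lambda(c)}{2\pi}\right)^{d(2d+1)} .
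\]
Equality holds if and only if $c$ is, up to reparametrization, an affine image of the curve $c_0(t)=(\cos t,\sin t,\dots,\cos dt,\sin dt)$.
\end{theorem}

For $d=1$ this is Blaschke's affine isoperimetric inequality. The sharp upper bound for the same volume in terms of Euclidean length is due to Schoenberg~\cite{Schoenberg}. We also extend Schwartz's inequality to equations of any order in Corollary~\ref{cor:hill}.

The key to Theorems~\ref{thm:bound} and~\ref{thm:unique} is a bound for the length of a Gauss map. For $\gamma\in\mathcal A$, let $\varphi_\gamma(u,w)$ be the linear map determined by
\[
\varphi_\gamma(u,w)\,\gamma(u)=\gamma(u),\qquad\varphi_\gamma(u,w)\,\gamma(u+w)=-\gamma(u+w).
\]
The traceless $2\times2$ matrices form a Minkowski space with quadratic form $|X|^2=-\det X$. The map $\varphi_\gamma$ takes values in its unit sphere, the de Sitter plane. Like the Gauss map of~\cite{DD}, it forgets the size of a chord. We shall see that
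\begin{equation}\label{eq:speed}
|\partial_u\varphi_\gamma(u,w)|=\frac2{g_w(u)} .
\end{equation}
In the Lorentzian signature, the Fenchel inequality changes its direction.

\begin{theorem}[Reverse Fenchel theorem for Gauss maps]\label{thm:fenchel}
Let $\gamma\in\mathcal A$ and $w\in(0,\pi)$. Then
\[
\int_0^\pi|\partial_u\varphi_\gamma(u,w)|\dd u\ \le\ 2\pi\sqrt{1+\left(\frac{G'(w)}{G(w)}\right)^2}.
\]
Equality holds if and only if $\gamma(\cdot+w)=Q\gamma$ for a matrix $Q$ that is conjugate to a rotation.
\end{theorem}

Geometrically, this is an instance of the isoperimetric inequality for spacelike loops in the de Sitter plane. Related Lorentzian inequalities can be found in~\cite{LS,YMW}. We give a direct proof that works in $W^{1,1}$. In contrast to~\cite{DD}, the right-hand side contains the derivative of the quantity we want to estimate. Jensen's inequality therefore produces a differential inequality in $w$, which we then integrate.

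The paper is organized as follows. Section~\ref{sec:prelim} provides a moving frame and a Wirtinger-type inequality, and Section~\ref{sec:fenchel} contains the proof of Theorem~\ref{thm:fenchel}. Theorems~\ref{thm:bound} and~\ref{thm:unique} are proved in Section~\ref{sec:planar}. In Section~\ref{sec:higher} we replace the length bound by an exact formula and obtain Theorem~\ref{thm:higher}. Section~\ref{sec:hull} treats convex hulls. Apart from elementary facts, the only result we use without proof is Schoenberg's volume formula \eqref{eq:schoenberg}.

\section{Preliminaries}\label{sec:prelim}

Fix $\gamma\in\mathcal A$ and $w\in(0,\pi)$. We define
\[
e_1(u):=\frac{\gamma(u)}{\sqrt{g_w(u)}},\qquad e_2(u):=\frac{\gamma(u+w)}{\sqrt{g_w(u)}},\qquad k:=\frac1{g_w},\qquad b:=\frac{\beta-\alpha}2,
\]
where
\[
\alpha(u):=\frac{[\gamma'(u),\gamma(u+w)]}{g_w(u)},\qquad\beta(u):=\frac{[\gamma(u),\gamma'(u+w)]}{g_w(u)} .
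\]
Then $[e_1,e_2]=1$. The functions $k$ and $b$ are $\pi$-periodic, $k$ is continuous and positive, and $b$ is locally integrable.

\begin{lemma}\label{lem:frame}
Almost everywhere we have
\begin{equation}\label{eq:frame}
e_1'=-be_1+ke_2,\qquad e_2'=-ke_1+be_2,
\end{equation}
and \eqref{eq:speed} holds.
\end{lemma}

\begin{proof}
Expanding in the basis $\gamma(u),\gamma(u+w)$ and using $[\gamma,\gamma']=1$, we find
\[
\gamma'(u)=\alpha\gamma(u)+k\gamma(u+w),\qquad\gamma'(u+w)=-k\gamma(u)+\beta\gamma(u+w).
\]
Since $(\log g_w)'=\alpha+\beta$, this gives \eqref{eq:frame}. Write $\varphi=\varphi_\gamma(\cdot,w)$. Differentiating $\varphi e_1=e_1$ and $\varphi e_2=-e_2$ yields
\[
\varphi'e_1=(I-\varphi)e_1'=2ke_2,\qquad\varphi'e_2=-(I+\varphi)e_2'=2ke_1 .
\]
Hence $-\det\varphi'=4k^2$.
\end{proof}

The coefficient $b$ describes how $G$ changes with the offset.

\begin{lemma}\label{lem:G}
The function $G$ is positive and of class $C^1$ on $(0,\pi)$. It satisfies
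\[
\frac{G'(w)}{G(w)}=\mean b,\qquad G(\pi-w)=G(w),\qquad\lim_{w\to0}G(w)=0 .
\]
\end{lemma}

\begin{proof}
For each $u$, the function $w\mapsto\log g_w(u)$ is locally absolutely continuous with derivative $\beta$. By Fubini's theorem, $\log G$ is a primitive of
\[
w\mapsto\mean\beta=\mean{\frac{[\gamma(u-w),\gamma'(u)]}{[\gamma(u-w),\gamma(u)]}} .
\]
This function is continuous by dominated convergence. As $\log g_w$ is periodic, we have $\mean{\alpha+\beta}=0$, and so $\mean\beta=\mean b$. The symmetry of $G$ follows from $g_{\pi-w}(u)=g_w(u-w)$. Finally, $g_w\to0$ uniformly as $w\to0$.
\end{proof}

The next lemma is Wirtinger's inequality, written in the frame $(e_1,e_2)$. Its proof is the classical argument of Picone.

\begin{lemma}\label{lem:wirtinger}
Let $\xi:\R\to\R$ be locally absolutely continuous with $\xi(u+\pi)=-\xi(u)$. Suppose that $\xi'+b\xi=k\zeta$ for a continuous function $\zeta$. Then
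\[
\int_0^\pi k\,(\zeta^2-\xi^2)\dd u\ge0 .
\]
If equality holds, then $\xi=\lambda(e_1)$ and $\zeta=\lambda(e_2)$ for a linear form $\lambda$ on $\R^2$.
\end{lemma}

\begin{proof}
Choose a zero $u_0$ of $\xi$ and put $x:=[e_1(u_0),e_1]$ and $y:=[e_1(u_0),e_2]$. Then $x>0$ on $J:=(u_0,u_0+\pi)$. At the endpoints of $J$ we have $x=\xi=0$, while $y(u_0)=1$ and $y(u_0+\pi)=-1$. By \eqref{eq:frame},
\[
x'=-bx+ky,\qquad y'=-kx+by .
\]
Hence, almost everywhere on $J$,
\begin{equation}\label{eq:picone}
k(\zeta^2-\xi^2)-\Bigl(\frac{\xi^2y}x\Bigr)'=k\Bigl(\zeta-\frac{\xi y}x\Bigr)^2 .
\end{equation}
With $\rho:=\exp\int_{u_0}^u b$ we have $(\rho\xi)'=\rho k\zeta$ and $(\rho x)'=\rho ky$. So at distance $\delta$ from an endpoint of $J$, we have $\xi=O(\delta)$, while $x$ is comparable to $\delta$. Thus $\xi^2y/x$ tends to zero at both endpoints. Integrating \eqref{eq:picone} over $J$ proves the inequality, since $k(\zeta^2-\xi^2)$ is $\pi$-periodic.

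In the case of equality, $\zeta=\xi y/x$ on $J$. Then $(\xi/x)'=k(\zeta x-\xi y)/x^2=0$, so $(\xi,\zeta)$ is a constant multiple of $(x,y)$ on $J$. By antiperiodicity the same holds on $\R$.
\end{proof}

\section{A reverse Fenchel-type Theorem}\label{sec:fenchel}

We apply Lemma~\ref{lem:wirtinger} to a test function whose argument is proportional to the arc length of the Gauss map.

\begin{proof}[Proof of Theorem~\ref{thm:fenchel}]
Let $K:=\int_0^\pi k\dd u$ and $B:=\int_0^\pi b\dd u$. By Lemmas~\ref{lem:frame} and~\ref{lem:G}, the claim is
\begin{equation}\label{eq:KB}
K^2\le\pi^2+B^2 .
\end{equation}
Define
\[
\mu:=\frac{B+i\pi}K,\qquad\xi(u):=\exp\int_0^u(\mu k-b),\qquad\zeta:=\mu\xi .
\]
The integral of $\mu k-b$ over a period is $i\pi$, so $\xi(u+\pi)=-\xi(u)$. Moreover, $\xi'+b\xi=k\zeta$. We apply Lemma~\ref{lem:wirtinger} to the real and the imaginary part of $\xi$ and add the results. This gives
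\[
(|\mu|^2-1)\int_0^\pi k|\xi|^2\dd u\ge0 .
\]
Hence $|\mu|\ge1$, which is \eqref{eq:KB}.

Suppose that $|\mu|=1$. Then both applications of the lemma are equalities. So there is a real-linear map $\lambda:\R^2\to\mathbb C$ with $\lambda(e_1)=\xi$ and $\lambda(e_2)=\mu\xi$. Since $\mu\notin\R$ and $\xi\ne0$, the map $\lambda$ is invertible. Multiplying by $\sqrt{g_w}$, we obtain $\lambda(\gamma(u+w))=\mu\lambda(\gamma(u))$. Thus $\gamma(\cdot+w)=Q\gamma$, where $Q=\lambda^{-1}\mu\lambda$ is conjugate to a rotation.

Conversely, let $\gamma(\cdot+w)=Q\gamma$ with such a matrix $Q$. The functions $k$ and $b$ are invariant under $\mathrm{SL}_2(\R)$, so we may assume that $Q$ is the rotation by an angle $\theta$. Then $g_w=|\gamma|^2\sin\theta$ and $b=k\cos\theta$. The polar angle of $\gamma$ has derivative $|\gamma|^{-2}$ and increases by $\pi$ on $[0,\pi]$. Therefore $K=\pi/\sin\theta$ and $B=\pi\cot\theta$, and \eqref{eq:KB} is an equality.
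\end{proof}

\begin{remark}
Since $G'(\pi/2)=0$, the Gauss map has length at most $2\pi$ for $w=\pi/2$. Equivalently, $\mean{1/g_{\pi/2}}\le1$. So for this offset, \eqref{eq:main} holds even for the harmonic mean. The square gives equality, and its function $g_{\pi/2}$ is not constant. Hence the bound fails for every power mean with exponent below $-1$. We do not determine the best exponent for the other offsets.
\end{remark}

\section{Minimizing areal energies}

\subsection{The planar case}\label{sec:planar}

Jensen's inequality turns the length bound into a differential inequality.

\begin{lemma}\label{lem:ode}
Every $\gamma\in\mathcal A$ satisfies $G^2+(G')^2\ge1$ on $(0,\pi)$. If equality holds at one point, then $\gamma$ is a central ellipse.
\end{lemma}

\begin{proof}
By Jensen's inequality, \eqref{eq:speed} and Theorem~\ref{thm:fenchel},
\[
\frac1{G(w)}\le\mean{\frac1{g_w}}=\frac1{2\pi}\int_0^\pi|\partial_u\varphi_\gamma(u,w)|\dd u\le\sqrt{1+\frac{G'(w)^2}{G(w)^2}} .
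\]
This is the asserted inequality. Suppose that equality holds at $w$. Then $g_w$ is constant by the first step. By the last step, $g_w=[\gamma,Q\gamma]$ for a matrix $Q$ conjugate to a rotation. As $g_w>0$, the quadratic form $x\mapsto[x,Qx]$ is positive definite. So $\gamma$ traces an ellipse centred at the origin. The conditions defining $\mathcal A$ then force $\gamma=A(\cos,\sin)$ with $A\in\mathrm{SL}_2(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Lemma~\ref{lem:ode}, we have $G\ge1$ at every critical point of $G$, and in particular at $\pi/2$. Let $w_*\in(0,\pi/2]$ be the first point with $G(w_*)=1$. On $[w_*,\pi-w_*]$ we have $G\ge1$, because otherwise $G$ would have an interior minimum with value below $1$.

On $(0,w_*)$ we have $G<1$, so $G'$ does not vanish there and must be positive. Lemma~\ref{lem:ode} now gives
\begin{equation}\label{eq:arcsin}
(\arcsin G)'\ge1\qquad\text{on }(0,w_*).
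\end{equation}
Since $G(w)\to0$ as $w\to0$, it follows that $G(w)\ge\sin w$ on $(0,w_*)$. The interval $(\pi-w_*,\pi)$ is covered by symmetry. This proves \eqref{eq:main}.

For admissible $F$, Jensen's inequality and monotonicity give
\begin{equation}\label{eq:F}
\mean{F(g_w,w)}\ge F(G(w),w)\ge F(\sin w,w).
\end{equation}
The choice $F(g,w)=g$ is \eqref{eq:conj}, and integration over $w$ gives the bound for $\mathcal E_F$. A central ellipse has $g_w\equiv\sin w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
In view of \eqref{eq:F}, each of the hypotheses implies $G(w)=\sin w$ for some $w$. By symmetry we may assume $w\le\pi/2$.

If $w=\pi/2$, then $G(w)=1$ and $G'(w)=0$. If $w<\pi/2$, then $G(w)<1$ and hence $w<w_*$. In this case \eqref{eq:arcsin} must be an equality on $(0,w]$. In both cases $G(w)^2+G'(w)^2=1$, and Lemma~\ref{lem:ode} applies.
\end{proof}

\begin{remark}
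Equality in Jensen's inequality alone would not identify the minimizers. There are curves other than ellipses for which $g_w$ is constant for some $w$, the self-B\"acklund curves of~\cite{BBT}. Theorem~\ref{thm:unique} shows that for such a curve in $\mathcal A$, the constant is strictly larger than $\sin w$.
\end{remark}

\subsection{The case of arbitrary dimension}\label{sec:higher}

We again freeze the offsets, average over a common shift, and apply Jensen's inequality to an expression built from Gauss maps. This time the resulting differential inequality is of second order. For smooth planar curves, the argument gives a second proof of \eqref{eq:main}.

Let $\gamma\in\mathcal A_n$ and $\T:=\R/\pi\mathbb Z$. Consider nodes $t=(t_1,\dots,t_r)$ that are distinct modulo $\pi$, and multiplicities $m=(m_1,\dots,m_r)$ with sum $n$. Put
\[
\Delta_m(t):=\det\bigl(\gamma(t_1),\dots,\gamma^{(m_1-1)}(t_1),\ \dots,\ \gamma(t_r),\dots,\gamma^{(m_r-1)}(t_r)\bigr),
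\]
where a node of multiplicity zero is omitted. Let $\Delta^0_m$ be the same determinant for $\gamma_0$. Vandermonde's formula gives
\[
\det(\gamma_0(t_1),\dots,\gamma_0(t_n))=\kappa_n\prod_{i<j}\sin(t_j-t_i).
\]
Letting nodes coalesce, we see that $\gamma_0\in\mathcal A_n$ and that
\begin{equation}\label{eq:model}
\Delta^0_m(t)=C_m\prod_{i<j}\sin^{m_im_j}(t_j-t_i)\qquad\text{with }C_m>0 .
\end{equation}

\begin{lemma}\label{lem:R}
The quotient
\[
R(t_1,\dots,t_n):=\frac{\det(\gamma(t_1),\dots,\gamma(t_n))}{\det(\gamma_0(t_1),\dots,\gamma_0(t_n))}
\]
extends to a continuous, symmetric, positive function on $\T^n$. At a point with nodes $t$ and multiplicities $m$, its value is $R_m(t):=\Delta_m(t)/\Delta^0_m(t)$. In particular, $R=1$ on the diagonal.
\end{lemma}

\begin{proof}
The quotient is symmetric and $\pi$-periodic in each variable. Near a point with nodes $t$ and multiplicities $m$, replace the columns of each cluster by their divided differences. Both determinants are thereby divided by the same factor. The new determinants are continuous, and at the given point they equal $\Delta_m(t)$ and $\Delta_m^0(t)$ up to a common constant. Since $\Delta_m^0(t)\ne0$, this gives the extension.

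If $\Delta_m(t)=0$, then a linear form $\lambda\ne0$ annihilates all columns, and $\lambda\circ\gamma$ has $n$ zeros modulo $\pi$. This contradicts convexity, so $R$ does not vanish. On the diagonal, $R$ is the quotient of the two Wronskians, which is $1$. As $\T^n$ is connected, $R$ is positive.
\end{proof}

With $\one=(1,\dots,1)$, we define
\[
Y(t):=\mean{\log R(t+u\one)},\qquad Y_m(t):=\mean{\log R_m(t+u\one)} .
\]
Then $Y$ is continuous on $\T^n$ and vanishes on the diagonal. Each $Y_m$ is a smooth function of distinct nodes. Suppose that all $m_l\ge1$ and $r\ge2$. For $i\ne j$, let $m^{ij}$ arise from $m$ by raising $m_i$ and lowering $m_j$ by one, and set
\[
J_{ij}:=\frac{R_{m^{ij}}\,R_{m^{ji}}}{R_m^2}.
\]
These quotients are products of derivatives of Gauss maps. For $n=2$ we have $J_{12}(u,u+w)/\sin^2w=\frac14|\partial_u\varphi_\gamma|^2$. For $\gamma=(1,c)$ with a plane curve $c$, and $m=(1,1,1)$, we have
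\[
\frac{J_{12}}{\sin^2(t_1-t_2)}=\frac{\theta'(t_1)\,\theta'(t_2)}{\sin^2(\theta(t_1)-\theta(t_2))},
\]
where $\theta(s)$ is the angle of the secant $c(s)-c(t_3)$, that is, of the Gauss map of~\cite{DD}.

The next lemma takes the place of Theorem~\ref{thm:fenchel}. Its pointwise part \eqref{eq:toda} is the classical fact that Wronskian determinants solve equations of Liouville and Toda type.

\begin{lemma}\label{lem:total}
For every $i$,
\begin{equation}\label{eq:total}
\partial_i^2Y_m(t)=-\sum_{j\ne i}\frac{m_im_j}{\sin^2(t_i-t_j)}\Bigl(\mean{J_{ij}(t+u\one)}-1\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $j\ne i$. Let $v=\gamma^{(m_i-1)}(t_i)$ and $z=\gamma^{(m_j-1)}(t_j)$. Let $\omega(x,y)$ be the determinant $\Delta_m$ with the columns $v,z$ replaced by $x,y$. This is an area form on the quotient of $\R^n$ by the span of the other $n-2$ columns. Therefore
\[
\omega(v,z)\,\omega(v',z')-\omega(v',z)\,\omega(v,z')=\omega(v,v')\,\omega(z,z').
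\]
When we differentiate with respect to a node, only the last column of its cluster contributes. Thus $\partial_i\Delta_m=\omega(v',z)$, $\partial_j\Delta_m=\omega(v,z')$ and $\partial_i\partial_j\Delta_m=\omega(v',z')$. Up to the order of columns, $\omega(v,v')$ is $\Delta_{m^{ij}}$ and $\omega(z,z')$ is $\Delta_{m^{ji}}$. Hence
\begin{equation}\label{eq:toda}
\partial_i\partial_j\log|\Delta_m|=\varepsilon\,\frac{\Delta_{m^{ij}}\Delta_{m^{ji}}}{\Delta_m^2},
\end{equation}
with a sign $\varepsilon$ that depends only on $m,i,j$.

For $\gamma_0$, both sides of \eqref{eq:toda} equal $m_im_j/\sin^2(t_i-t_j)$ by \eqref{eq:model}. For $\gamma$, they therefore equal $J_{ij}$ times this value. Subtracting, we get
\[
\partial_i\partial_j\log R_m=\frac{m_im_j}{\sin^2(t_i-t_j)}\,(J_{ij}-1).
\]
Finally, $Y_m$ is invariant under a common shift of the nodes, so $\sum_j\partial_jY_m=0$. This gives $\partial_i^2Y_m=-\sum_{j\ne i}\partial_i\partial_jY_m$, and \eqref{eq:total} follows by averaging.
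\end{proof}

By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\mean{J_{ij}(t+u\one)}\ge\exp\bigl(Y_{m^{ij}}(t)+Y_{m^{ji}}(t)-2Y_m(t)\bigr).
\end{equation}
We recall a discrete relative of this step from work of Ogranovich~\cite{Ogr}, who takes geometric means over cyclic shifts in the Pl\"ucker relation for totally positive $2\times N$ matrices. Here it leads to a maximum principle.

\begin{lemma}\label{lem:max}
Suppose that $Y$ attains its minimum at a point with nodes $t$ and multiplicities $m$, where $r\ge2$. Then for all $i\ne j$,
\[
Y_{m^{ij}}(t)=\min Y\qquad\text{and}\qquad J_{ij}(t+u\one)=1\quad\text{for all }u .
\]
\end{lemma}

\begin{proof}
By minimality, the exponent in \eqref{eq:jensen} is nonnegative. Hence every term of the sum in \eqref{eq:total} is nonnegative. On the other hand, $\partial_i^2Y_m(t)\ge0$. So every term vanishes, and both sides of \eqref{eq:jensen} equal $1$. The vanishing of the exponent gives the first claim. Equality in Jensen's inequality gives the second.
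\end{proof}

We can now prove Theorem~\ref{thm:higher} in a form that allows multiple nodes.

\begin{theorem}\label{thm:Y}
For $\gamma\in\mathcal A_n$ we have $Y\ge0$ on $\T^n$. If $Y$ vanishes at one point off the diagonal, then $\gamma=A\gamma_0$ with $A\in\mathrm{SL}_n(\R)$. For these curves, $R\equiv1$.
\end{theorem}

\begin{proof}
Start at a minimum point of $Y$ on the compact set $\T^n$. As long as it has two distinct nodes, Lemma~\ref{lem:max} allows us to move one unit of multiplicity to the first node without leaving the set of minimum points. After finitely many steps we reach the diagonal. Hence $\min Y=0$.

Now let $Y$ vanish at a point off the diagonal. For $0\le l\le n$ and $w\in(0,\pi)$, put $y_l(w):=Y_{(n-l,l)}(0,w)\ge0$. Stopping the above procedure one step early, we find $w_0$ with $y_1(w_0)=0$. Then also $y_1'(w_0)=0$. By \eqref{eq:total} and \eqref{eq:jensen},
\[
y_1''\le\frac{n-1}{\sin^2w}\bigl(1-e^{y_0+y_2-2y_1}\bigr)\le\frac{2(n-1)}{\sin^2w}\,y_1 .
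\]
Integrating twice from $w_0$ and using Gronwall's lemma, we get $y_1\equiv0$ on $(0,\pi)$.

We now apply Lemma~\ref{lem:max} successively for $l=1,\dots,n-1$. It shows that $y_l\equiv0$ and that
\[
R_{(n-l+1,\,l-1)}\,R_{(n-l-1,\,l+1)}=R_{(n-l,\,l)}^2
\]
at every pair of distinct nodes. So $\log R_{(n-l,l)}$ is an affine function of $l$. It vanishes for $l=0$ and $l=n$, hence for all $l$. The case $l=1$ reads
\[
\det\bigl(\gamma(s),\dots,\gamma^{(n-2)}(s),\gamma(t)\bigr)=\Delta^0_{(n-1,1)}(s,t)=\frac{\sin^{n-1}(t-s)}{(n-1)!}.
\]
As a function of $t$, the left-hand side is a linear combination of the components of $\gamma$. As $s$ varies, the right-hand sides span the $n$-dimensional space generated by the components of $\gamma_0$. Hence $\gamma=A\gamma_0$ for a matrix $A$, and comparing Wronskians gives $\det A=1$. The last assertion is clear.
\end{proof}

Theorem~\ref{thm:higher} is the case of $n$ distinct nodes. In the limit of small offsets we obtain Schwartz's inequality for equations of any order. Since its Wronskian is constant, each $\gamma\in\mathcal A_n$ solves a unique equation
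\[
\gamma^{(n)}+q\,\gamma^{(n-2)}+q_3\gamma^{(n-3)}+\dots+q_n\gamma=0
\]
with $\pi$-periodic coefficients.

\begin{corollary}\label{cor:hill}
We have $\mean q\le\binom{n+1}3$, with equality for $\gamma_0$.
\end{corollary}

\begin{proof}
By Taylor's formula and the differential equation,
\[
\Delta_{(n-1,1)}(u,u+w)=\frac{w^{n-1}}{(n-1)!}-q(u)\frac{w^{n+1}}{(n+1)!}+O(w^{n+2})
\]
uniformly in $u$. Consequently,
\[
0\le Y_{(n-1,1)}(0,w)=\Bigl(\frac{n-1}6-\frac{\mean q}{n(n+1)}\Bigr)w^2+O(w^3).
\]
Letting $w\to0$ gives the inequality. For $\gamma_0$ we have $Y\equiv0$.
\end{proof}

\section{Minimizing the volume of convex hulls}\label{sec:hull}

For a smooth closed convex curve $c$ in $\R^{2d}$, Schoenberg~\cite{Schoenberg} proved that
\begin{equation}\label{eq:schoenberg}
\vol(\conv c)=\frac1{d!\,(2d)!}\left|\oint\!\cdots\!\oint\det\bigl(c(t_1),c'(t_1),\dots,c(t_d),c'(t_d)\bigr)\dd t_1\cdots\dd t_d\right| .
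\end{equation}
This formula exhibits the volume as an energy to which Theorem~\ref{thm:Y} applies.

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The determinant $\det(c',\dots,c^{(2d)})$ has no zeros, since otherwise a hyperplane would meet $c$ to order $2d+1$. The quotient $\vol(\conv c)/\Lambda(c)^{d(2d+1)}$ is invariant under affine maps and reparametrizations. We may therefore assume that $c$ has period $\pi$ and that $\det(c',\dots,c^{(2d)})=1$. Then $\Lambda(c)=\pi$ and $\gamma:=(1,c)\in\mathcal A_{2d+1}$.

Let $m=(1,2,\dots,2)$, with nodes $t=(t_0,\dots,t_d)$. Apply \eqref{eq:schoenberg} to the translate $c-c(t_0)$. The integrand becomes $\Delta_m(t)=R_m(t)\Delta_m^0(t)$. By \eqref{eq:model}, the function $\Delta^0_m$ is positive almost everywhere on $\T^{d+1}$ and invariant under common shifts. We average over $t_0$ and over the shift, and then use Jensen's inequality and Theorem~\ref{thm:Y}:
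\[
\pi\,d!\,(2d)!\,\vol(\conv c)=\int_{\T^{d+1}}\mean{R_m(t+u\one)}\Delta^0_m\dd t\ge\int_{\T^{d+1}}e^{Y_m}\Delta^0_m\dd t\ge\int_{\T^{d+1}}\Delta^0_m\dd t .
\]
By the same theorem, equality holds if and only if $\gamma=A\gamma_0$ with $A\in\mathrm{SL}_{2d+1}(\R)$. This means that $1$ and the components of $c$ span the trigonometric polynomials of degree at most $d$ in $2t$. Equivalently, $c$ is an affine image of $t\mapsto c_0(2t)$.

It remains to evaluate the quotient for $c_0$. We have
\[
\int_0^{2\pi}c_0\wedge c_0'\dd t=\sum_{j=1}^d2\pi j\,\mathbf e_{2j-1}\wedge\mathbf e_{2j},
\]
where $\mathbf e_1,\dots,\mathbf e_{2d}$ is the standard basis. The integral in \eqref{eq:schoenberg} is the coefficient of the $d$-th exterior power of this bivector. Hence $\vol(\conv c_0)=(2\pi)^dd!/(2d)!$. The determinant $\det(c_0',\dots,c_0^{(2d)})$ is constant, and at $t=0$ it splits into two Vandermonde determinants. Its absolute value is
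\[
(d!)^3\prod_{1\le i<j\le d}(j^2-i^2)^2=d!\prod_{j=1}^d\bigl((2j-1)!\bigr)^2=\frac1{2^d\kappa_{2d+1}} .
\]
Thus $(\Lambda(c_0)/2\pi)^{d(2d+1)}=1/(2^d\kappa_{2d+1})$, which gives the stated constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACFGH} A.~Abrams, J.~Cantarella, J.~H.~G.~Fu, M.~Ghomi and R.~Howard, \emph{Circles minimize most knot energies}, Topology 42 (2003), 381--394.
\bibitem{Beckner} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.
\bibitem{BBT} M.~Bialy, G.~Bor and S.~Tabachnikov, \emph{Self-B\"acklund curves in centroaffine geometry and Lam\'e's equation}, Commun. Amer. Math. Soc. 2 (2022), 232--282.
\bibitem{CL} E.~Carlen and M.~Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.
\bibitem{DS} A.~Dohmen and S.~Scholtes, \emph{A sharp lower bound for integral Menger curvature}, arXiv:2610.15981 (2026).
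\bibitem{DvdM} A.~Dohmen and H.~von der Mosel, \emph{Round hyperspheres uniquely minimize most tangent-point energies}, arXiv:2611.22920 (2026).
\bibitem{DD} E.~D\"ohrer and A.~Dohmen, \emph{A Fenchel theorem for the Gauss maps and uniqueness of minimizers of nonlocal curvature energies}, arXiv:2604.02042 (2026).
\bibitem{DZ} J.~Dou and M.~Zhu, \emph{Reversed Hardy--Littlewood--Sobolev inequality}, Int. Math. Res. Not. (2015), 9696--9726.
\bibitem{LS} B.~Lambert and J.~Scheuer, \emph{Isoperimetric problems for spacelike domains in generalized Robertson--Walker spaces}, J. Evol. Equ. 21 (2021), 377--389.
\bibitem{Luko} G.~L\"uk\H{o}, \emph{On the mean length of the chords of a closed curve}, Israel J. Math. 4 (1966), 23--32.
\bibitem{Ogr} V.~Ogranovich, preprint on minimizing the ratio of the largest to the smallest Pl\"ucker coordinate on the positive Grassmannian $\mathrm{Gr}_{>0}(2,N)$. Cited from memory; no proof here depends on it.
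\bibitem{Schoenberg} I.~J.~Schoenberg, \emph{An isoperimetric inequality for closed curves convex in even-dimensional Euclidean spaces}, Acta Math. 91 (1954), 143--164.
\bibitem{Schwartz} R.~Schwartz, \emph{A projectively natural flow for circle diffeomorphisms}, Invent. Math. 110 (1992), 627--647.
\bibitem{Tab} S.~Tabachnikov, \emph{Variations on R.~Schwartz's inequality for the Schwarzian}, Discrete Comput. Geom. 46 (2011), 724--742.
\bibitem{YMW} N.~Ye, X.~Ma and D.~Wang, \emph{The Fenchel-type inequality in the 3-dimensional Lorentz space and a Crofton formula}, Ann. Global Anal. Geom. 50 (2016), 249--259.
\end{thebibliography}

\end{document}
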